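\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Attaining Furstenberg's transversality bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cases of equality in Furstenberg's transversality conjectures. We show that a $\times p$ invariant set and a $\times q$ invariant set whose dimensions sum to at least one can always be enlarged, without adding any invariant measure, so that every non-principal slice of their product has exactly the dimension allowed by the Shmerkin--Wu theorem. We deduce that for every $a\in[0,1]$ there is an irrational number whose orbit closures under $\times p$ and $\times q$ have dimensions $a$ and $1-a$.
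\end{abstract}

\maketitle

\section{Introduction and Statements}\label{sintro}

Let $p,q\geq2$ be multiplicatively independent integers, and let $T_p,T_q$ denote multiplication by $p$ and $q$ on $\T=\R/\Z$, which we identify with $[0,1)$. We call $A\subset\T$ \emph{$T_p$-invariant} if it is non-empty, closed and $T_pA\subset A$. The Hausdorff and box dimensions of such a set both equal $h_{\mathrm{top}}(T_p|_A)/\log p$, see \cite{Fur1}, and we denote this number by $\dim A$. We write $O_p(x)$ for the closure of the $T_p$-orbit of $x$, and $\omega_p(x)$ for the set of its limit points.

For $t\neq0$ and $u\in\R$ we let
\[
E_{t,u}(A,B)=\{x\in\R\,:\,x\in A\text{ and }tx+u\in B\pmod 1\}.
\]
This is the slice of the periodic set $A\times B$ by the line $y=tx+u$. Furstenberg \cite{Fur2} conjectured an upper bound for the dimension of these slices and a lower bound for the dimensions of the two orbit closures of a point. The purpose of this paper is to show that both bounds are attained, for all admissible values of the dimensions. Theorem \ref{tmain} does this for slices, simultaneously for all lines. Corollaries \ref{corbit} and \ref{ccantor} do it for orbit closures.

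The first conjecture was proved by Shmerkin \cite[Theorem 1.2]{Sh} and Wu \cite{Wu}. Since $E_{t,u}(A,B)$ is a countable union of intersections of affine images of $A$ and $B$, their result gives the following.

\begin{prop}[Shmerkin, Wu]\label{psw}
If $A$ is $T_p$-invariant and $B$ is $T_q$-invariant, then for all $t\neq0$ and $u\in\R$
\[
\dim_HE_{t,u}(A,B)\leq\max\{0,\dim A+\dim B-1\}.
\]
\end{prop}

The second conjecture asserts that every irrational $x$ satisfies
\begin{equation}\label{econj}
\dim O_p(x)+\dim O_q(x)\geq1.
\end{equation}
By Proposition \ref{psw} it holds outside a set of Hausdorff dimension zero. It remains open, and we do not prove it here; see \cite{Ho} for recent work on the zero entropy case.

Much less is known in the opposite direction. Broderick, Bugeaud, Fishman, Kleinbock and Weiss \cite{BBFKW} used Schmidt's game to find points of missing-digit sets whose orbits are non-dense in every base; see also \cite{Bu}. In such constructions one of the two dimensions is close to $1$, and their sum is not controlled sharply. To our knowledge, no irrational number was known to give equality in \eqref{econj} with both terms positive.

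Equality in Proposition \ref{psw} cannot hold for all pairs of sets. For example, take the numbers with digits $0,1,2,3$ in base $10$ for $A$, and in base $11$ for $B$. Then $\dim A+\dim B>1$, but both sets lie in $[0,\frac13]$ and so $E_{1,1/2}(A,B)=\emptyset$. Our main result shows that every obstruction can be removed by a change which is invisible to invariant measures.

We say that a $T_p$-invariant set $A'\supset A$ is an \emph{inessential extension} of $A$ if every $T_p$-invariant probability measure on $A'$ is carried by $A$. In this case $\dim A'=\dim A$ by the variational principle. A \emph{missing-digit set} in base $p$ consists of the numbers having an expansion with digits in a fixed set $D\subset\{0,\dots,p-1\}$, where $\sharp D\geq2$.

\begin{theorem}\label{tmain}
Let $A$ be $T_p$-invariant, let $B$ be $T_q$-invariant, and suppose that $\delta=\dim A+\dim B-1\geq0$. Then $A$ and $B$ have inessential extensions $A'$ and $B'$ such that for every $t\neq0$ and every $u\in\R$
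\begin{enumerate}
\item $\dim_HE_{t,u}(A',B')=\delta$,
\item the set of $x\in E_{t,u}(A',B')$ with $A\subset\omega_p(x)$ and $B\subset\omega_q(tx+u)$ has Hausdorff dimension $\delta$ and the cardinality of the continuum.
\end{enumerate}
If $A$ is a missing-digit set in base $p$, then one may take $A'=A$.
\end{theorem}

We emphasise that the critical case $\delta=0$ is included, and that no regularity is assumed of $A$ or $B$. As a first consequence, the converse of the conjecture \eqref{econj} is true.

\begin{cor}\label{corbit}
For every $a\in[0,1]$ there are continuum many irrational numbers $x$ such that
\[
\dim O_p(x)=a\quad\text{and}\quad\dim O_q(x)=1-a.
\]
The same holds with $1-a$ replaced by any $b\in[1-a,1]$.
\end{cor}

\begin{proof}
Reading the $\beta$-shift with $\beta=p^a$ in base $p$ gives a $T_p$-invariant set $A$ of dimension $a$ (for $a=0$ take $A=\{0\}$). Choose $B$ of dimension $b$ in the same way. The points given by Theorem \ref{tmain}(2) for $t=1$, $u=0$ satisfy $A\subset O_p(x)\subset A'$ and $B\subset O_q(x)\subset B'$. One of these orbit closures is infinite, so $x$ is irrational.
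\end{proof}

Thus if Furstenberg's conjecture holds, then \eqref{econj} is the only constraint on the two dimensions. The extremal numbers can be found inside any missing-digit set.

\begin{cor}\label{ccantor}
Let $C$ be a missing-digit set in base $p$ and let $1-\dim C\leq b\leq1$. Then
\[
\{x\in C\,:\,O_p(x)=C,\ \dim O_q(x)=b\}
\]
has the cardinality of the continuum and Hausdorff dimension $\dim C+b-1$. In particular, the middle-third Cantor set contains irrational numbers with $\dim O_2(x)=1-\frac{\log2}{\log3}$.
\end{cor}

\begin{proof}
The cardinality and the lower bound follow as above, with $A'=A=C$. If $\dim O_q(x)=b$ and $\varepsilon>0$, then for some $k$ the expansion of $x$ in base $q^k$ uses at most $q^{k(b+\varepsilon)}$ digits. There are countably many such digit sets, and the upper bound follows from Proposition \ref{psw} for the bases $p$ and $q^k$.
\end{proof}

Hochman and Shmerkin \cite{HS}, extending work of Peres and Shmerkin \cite{PSh}, proved that $\dim_H(A+tB)=\min\{1,\dim A+\dim B\}$ for all $t\neq0$. After an inessential extension the sums contain intervals, even when the dimensions sum to exactly one.

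\begin{cor}\label{csum}
Regard the sets $A',B'$ of Theorem \ref{tmain} as compact subsets of $[0,1]$. Then $A'+tB'$ has non-empty interior for every $t\neq0$.
\end{cor}

\begin{proof}
Since $E_{-1/t,v/t}(A',B')\neq\emptyset$ for all $v$, we have $(A'+\Z)+t(B'+\Z)=\R$. The claim follows from Baire's theorem.
\end{proof}

The proof of Theorem \ref{tmain} rests on a local limit theorem for typical projections. Let $0<r<1$, and let $W_1,W_2,\dots$ be finite subsets of a fixed ball in $\R^2$. We assume that there are $\sigma>1$ and $c>0$ such that
\begin{gather}
\sharp W_i\geq r^{-\sigma}\quad\text{for all }i,\label{eW1}\\
\Big|\sum_{l=i}^kr^{l-i}(w_l-w_l')\Big|\geq c\quad\text{whenever }i\leq k,\ w_l,w_l'\in W_l\text{ and }w_i\neq w_i'.\label{eW2}
\end{gather}
Let $w_i$ be independent and uniformly distributed on $W_i$, and put $\pi_t(\xi,\eta)=\eta-t\xi$.

\begin{prop}\label{pllt}
For Lebesgue almost every $t$ the law of $\sum_{i\geq1}r^i\pi_tw_i$ has a continuous density $f_t$, and for every continuous compactly supported $\varphi$
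\[
r^{-j}\,\E\,\varphi\Big(r^{-j}\Big(u-\sum_{i=1}^jr^i\pi_tw_i\Big)\Big)\longrightarrow f_t(u)\int\varphi\quad\text{as }j\to\infty,
\]
uniformly in $u\in\R$.
\end{prop}

The uniformity in $u$ is what we need. The method of Peres and Schlag \cite{PSc} gives continuous densities only above dimension $2$. Above dimension $1$, the method of Shmerkin \cite{Sh} gives densities in $L^m$ for all finite $m$. One cannot take all $t$, since Nazarov, Peres and Shmerkin \cite{NPS} found singular convolutions of Cantor measures for a residual set of slopes. The second half of our argument is devoted to passing from almost every slope to every slope.

We prove Proposition \ref{pllt} in Section \ref{sllt} and Theorem \ref{tmain} in Section \ref{smain}.

\section{Proof of Proposition \ref{pllt}}\label{sllt}

In this section we show that averaging over $t$ turns an $L^m$ estimate into an $L^{2m}$ estimate, while the rate of decay is multiplied by a factor larger than $\frac12$. The transversality estimates are of the kind used by Kaufman \cite{Ka} and Peres and Schlag \cite{PSc}. The splitting in Lemma \ref{lrec} is a simple form of the broad--narrow argument of Bourgain and Guth \cite{BG}.

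We may assume that $\sigma<2$. Put
\[
\rho=\frac1r,\qquad\tau=\frac{\sigma-1}{2},\qquad\theta=\frac{1+\tau}{2+\tau}\in\Big(\frac12,1\Big).
\]
Fix $M\geq1$ and let $I=[-M,M]$, $I'=[-M-1,M+1]$. It is enough to treat $t\in I$. By \eqref{eW2} the numbers $\sharp W_i$ are bounded. Define
\[
L_i^t\varphi(u)=\frac{\rho}{\sharp W_i}\sum_{w\in W_i}\varphi(\rho u-\pi_tw),\qquad L^t_{s,j}=L^t_{s+1}\cdots L^t_{s+j}.
\]
These operators preserve integrals, and
\begin{equation}\label{eL}
L^t_{s,j}\varphi(u)=\rho^j\,\E\,\varphi\big(\rho^j(u-\pi_tz)\big),\qquad z=\sum_{i=1}^jr^iw_{s+i}.
\end{equation}

A \emph{test family} is a collection of real functions $\varphi_k^t$, where $k\geq0$ and $t\in I'$, which are uniformly Lipschitz in $(t,u)$ and vanish outside a common interval $[-R,R]$. We take $R$ so large that each $L^t_i$ preserves the class of functions supported in $[-R,R]$. Constants $C$ may depend on the family, but not on $s$, $j$ or $t$. We write
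\[
g^t_{s,j}=L^t_{s,j}\varphi^t_{s+j}.
\]
For $1\leq m\leq\infty$ let $\gamma_m$ be the least $\gamma\geq-\infty$ such that for almost every $t\in I$ and every $K>0$
\[
\limsup_{j\to\infty}\frac1j\max_{s\leq Kj}\log_\rho\|g^t_{s,j}\|_m\leq\gamma.
\]
We denote by $\Gamma_m$ the value of $\gamma_m$ for the constant family $\chi(u)=\max\{0,1-|u|\}$.

The indicator of a bounded interval $J$ is dominated by a finite sum of translates of $\chi$. Hence
\begin{equation}\label{edom}
\|L^t_{s,j}\one_J\|_m\leq C_J\|L^t_{s,j}\chi\|_m.
\end{equation}
Moreover, $L^t_{s,j}\one_{[-2,2]}\geq L^t_{s,j}\chi(u)$ on the $r^j$-neighbourhood of $u$. Since $L^t_{s,j}\chi$ has integral one, uniformly bounded support and supremum at most $\rho^j$, we obtain
\begin{equation}\label{eGamma}
0\leq\Gamma_m\leq\Gamma_\infty\leq\min\Big\{1,\Gamma_m+\frac1m\Big\}.
\end{equation}

For a function $F$ let $F^*(v)=\int F(y)F(y+v)\,dy$. Let $z$ be as in \eqref{eL} with $j=n$, let $z'$ be an independent copy built from $w'_{s+i}$, and put $\Delta=(\Delta_1,\Delta_2)=z-z'$. Define
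\[
Q^t_{s,n}(F)=\rho^n\,\E\big[\one_{\{w_{s+1}\neq w'_{s+1}\}}F^*(\rho^n\pi_t\Delta)\big].
\]
This is the contribution to $\|L^t_{s,n}F\|_2^2$ of the pairs of words with different first letters. Such pairs have $|\Delta|\geq cr$. Therefore, for large $n$ and some $c'>0$, they satisfy
\begin{equation}\label{etrans}
|\pi_t\Delta|\leq2Rr^n\text{ for some }t\in I'\quad\Longrightarrow\quad|\Delta_1|\geq c'.
\end{equation}

\begin{lemma}\label{lbil}
Let $n$ be large, let $\ell=\lfloor\sigma n\rfloor$, and partition $I$ into intervals $P$ of length between $r^\ell/2$ and $r^\ell$. For each $P$ let $F_P\geq0$ be a bounded function supported in $[-R,R]$ with integral one. Then for every $s$
\[
\sum_P\int_PQ^t_{s,n}(F_P)\,dt\leq C.
\]
\end{lemma}

\begin{proof}
The function $F_P^*$ has integral one and is supported in $[-2R,2R]$. Fix $t_0\in P$. By \eqref{etrans} and the substitution $v=\rho^n\pi_t\Delta$, each pair with different first letters satisfies
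\[
\rho^n\int_PF_P^*(\rho^n\pi_t\Delta)\,dt\leq C\int F_P^*(v)\,\one_{\{|\pi_{t_0}\Delta-r^nv|\leq Cr^\ell\}}\,dv.
\]
Divide the line into intervals $J$ of length $r^\ell$. By the Cauchy--Schwarz inequality, for every $v$
\[
\PP(|\pi_{t_0}\Delta-r^nv|\leq Cr^\ell)\leq C\sum_J\PP(\pi_{t_0}z\in J)^2\leq C\,\PP(|\pi_{t_0}\Delta|\leq r^\ell).
\]
Averaging over $t_0\in P$ and summing over $P$, we find that the sum in the lemma is at most
\[
C\rho^\ell\int_I\PP(|\pi_t\Delta|\leq r^\ell)\,dt.
\]
The two words first differ in the $i$th place with probability at most $r^{\sigma(i-1)}$. In that case $|\Delta|\geq cr^i$, so the set of $t\in I$ with $|\pi_t\Delta|\leq r^\ell$ has measure at most $Cr^{\ell-i}$. The words coincide with probability at most $r^{\sigma n}\leq r^\ell$. Thus the last display is at most $C\sum_ir^{(\sigma-1)i}+C$.
\end{proof}

\begin{lemma}\label{lrec}
For every test family and every $1\leq m<\infty$
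\[
\gamma_{2m}\leq(1-\theta)\Big(1-\frac1m\Big)\Gamma_\infty+\max\{\theta\gamma_m,\ \theta\Gamma_m-(1-\theta)\tau\}.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\gamma$. By \eqref{eGamma} we have $\gamma>-\tau$. Write $g^t_{s,j}=\sum_{a\in W_{s+1}}g_a$, where
\[
g_a(u)=(r\,\sharp W_{s+1})^{-1}g^t_{s+1,j-1}(\rho u-\pi_ta).
\]
Separating the largest term of the sum gives
\[
|g^t_{s,j}|\leq\max_a|g_a|+C\max_{a\neq a'}|g_ag_{a'}|^{1/2}.
\]
We have $\sum_a\|g_a\|_{2m}^{2m}=(r\,\sharp W_{s+1})^{1-2m}\|g^t_{s+1,j-1}\|_{2m}^{2m}$. Hence by \eqref{eW1}
\begin{equation}\label{ebn}
\|g^t_{s,j}\|_{2m}\leq\rho^{-\tau}\|g^t_{s+1,j-1}\|_{2m}+CB^t_{s,j},\qquad B^t_{s,j}=\Big(\sum_{a\neq a'}\int|g_ag_{a'}|^m\Big)^{\frac1{2m}}.
\end{equation}

Let $n=\lfloor j/(2+\tau)\rfloor$, $n'=j-n$ and $\ell=\lfloor\sigma n\rfloor$. Then
\[
n'=\theta j+O(1),\qquad\ell-n'=(1-\theta)\tau j+O(1).
\]
Put $G^t=g^t_{s+n,n'}$, so that $g^t_{s,j}=L^t_{s,n}G^t$. The function $g_a$ is the part of this sum in which the first letter is $a$. Applying H\"older's inequality to each $g_a$ yields
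\[
(B^t_{s,j})^{2m}\leq\|L^t_{s,n}\one_{[-R,R]}\|_\infty^{2m-2}\,Q^t_{s,n}(|G^t|^m).
\]
For $P$ as in Lemma \ref{lbil} let $F_P=\sup_{t'\in P}|G^{t'}|^m$. We apply that lemma to those functions $F_P/\|F_P\|_1$ which are defined. By Markov's inequality and the Borel--Cantelli lemma, for almost every $t$, all large $j$ and all $s\leq j^2$,
\[
Q^t_{s,n}(|G^t|^m)\leq Q^t_{s,n}(F_P)\leq j^4\|F_P\|_1^2,\qquad\text{where }t\in P.
\]
Replacing $t$ by $t'\in P$ changes the arguments in the formula \eqref{eL} for $G^t$ by at most $Cr^{\ell-n'}$. By the Lipschitz condition, for large $j$
\[
F_P^{1/m}\leq|G^t|+Cr^{\ell-n'}L^t_{s+n,n'}\one_{[-R-1,R+1]}.
\]
Combining these estimates with \eqref{edom}, we obtain
\[
B^t_{s,j}\leq Cj^2\,\|L^t_{s,n}\chi\|_\infty^{1-1/m}\Big(\|g^t_{s+n,n'}\|_m+r^{\ell-n'}\|L^t_{s+n,n'}\chi\|_m\Big).
\]
So for almost every $t$ and all $K,\varepsilon>0$ we have $B^t_{s,j}\leq\rho^{(\gamma+\varepsilon)j}$ whenever $j$ is large and $s\leq Kj$.

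Finally, fix a small $\eta>0$ and iterate \eqref{ebn} $\lfloor(1-\eta)j\rfloor$ times. We bound the remaining norm trivially by $C\rho^{\eta j}$. Since $\gamma>-\tau$, for large $j$ and $s\leq Kj$ this gives
\[
\|g^t_{s,j}\|_{2m}\leq Cj\rho^{(\gamma+\varepsilon)j}+C\rho^{-\tau(1-\eta)j+\eta j}.
\]
Letting $\varepsilon,\eta\to0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lsup}
$\Gamma_m=0$ for every $1\leq m\leq\infty$.
\end{lemma}

\begin{proof}
By \eqref{eGamma} the numbers $d_m=m(\Gamma_\infty-\Gamma_m)$ lie in $[0,1]$. Lemma \ref{lrec} for the family $\chi$ gives
\[
d_{2m}\geq2(1-\theta)\Gamma_\infty+2\theta d_m\geq2(1-\theta)\Gamma_\infty+d_m.
\]
As the sequence $d_{2^i}$ is bounded, $\Gamma_\infty=0$.
\end{proof}

\begin{lemma}\label{ltwo}
If all members of the test family have integral zero, then $\gamma_2\leq-\tau$.
\end{lemma}

\begin{proof}
Let $\zeta\geq0$ be a Lipschitz function which equals one on $I$ and is supported in the interior of $I'$. Put $a_{s,j}=\int\zeta(t)\|g^t_{s,j}\|_2^2\,dt$ and $\varphi^t=\varphi^t_{s+j}$. We have
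\[
\|g^t_{s,j}\|_2^2=(r\,\sharp W_{s+1})^{-1}\|g^t_{s+1,j-1}\|_2^2+Q^t_{s,j}(\varphi^t).
\]
For large $j$ and a pair of words with different first letters, consider
\[
\int\zeta(t)\,\rho^j\,(\varphi^t)^*(\rho^j\pi_t\Delta)\,dt.
\]
If the integrand is not identically zero, then by \eqref{etrans} it is supported within $Cr^j$ of the point $t_0=\Delta_2/\Delta_1\in I'$. Replacing $\zeta(t)$ and $\varphi^t$ by $\zeta(t_0)$ and $\varphi^{t_0}$ therefore changes the integral by at most $Cr^j$. After this replacement the integral equals $\zeta(t_0)|\Delta_1|^{-1}(\int\varphi^{t_0})^2=0$.

Consequently $a_{s,j}\leq r^{2\tau}a_{s+1,j-1}+Cr^j$. As $2\tau<1$, it follows that $a_{s,j}\leq Cr^{2\tau j}$. By the Borel--Cantelli lemma, for almost every $t\in I$ we have $\|g^t_{s,j}\|_2^2\leq j^4r^{2\tau j}$ for all large $j$ and all $s\leq j^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pllt}]
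Consider a test family with integral zero. By Lemmas \ref{lrec} and \ref{lsup},
\[
\gamma_{2m}\leq\max\{\theta\gamma_m,-(1-\theta)\tau\}.
\]
Starting from Lemma \ref{ltwo} we get $\gamma_{2^i}\leq-(1-\theta)\tau\theta^{i-1}$. Since $2\theta>1$, there is an $m$ with $m\gamma_m<-1$. By \eqref{edom} and Lemma \ref{lsup}, for almost every $t$ the function $g^t_{0,j}$ has Lipschitz constant at most $\rho^{(1+o(1))j}$. Therefore
\[
\|g^t_{0,j}\|_\infty^{m+1}\leq\rho^{(1+o(1))j}\|g^t_{0,j}\|_m^m,
\]
and so $\|g^t_{0,j}\|_\infty$ tends to zero exponentially.

Applying this to $\varphi^t_k=L^t_{k+1}\chi-\chi$ shows that $L^t_{0,j}\chi$ converges uniformly to a continuous function $f_t$. By \eqref{eL}, this function is the density of $\sum_ir^i\pi_tw_i$. Applying it to $\varphi-(\int\varphi)\chi$ gives the required limit for $\varphi$ in any fixed countable set of compactly supported Lipschitz functions. The limit extends to all continuous compactly supported $\varphi$ by uniform approximation, because $\sup_j\|L^t_{0,j}\one_J\|_\infty<\infty$ by \eqref{edom}.
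\end{proof}

\section{Proof of Theorem \ref{tmain}}\label{smain}

In this section we construct the points of the slices digit by digit. As in \cite{Fur2}, magnifying a line produces lines whose slopes follow an irrational rotation. We use Proposition \ref{pllt} to obtain covering conditions which are open in the slope, in the spirit of Moreira and Yoccoz \cite{MY}.

The main difficulty is that the orbits must stay near $A$ and $B$ for most of the time in \emph{every} long time interval, since long stretches of arbitrary digits would in general enlarge the dimension of the orbit closure. For this reason we pass to finer and finer approximations of $A$ and $B$ through a fixed sequence of intermediate stages, in which each approximation is used to enter the next one.

We begin with three reductions. Write $a=\dim A$ and $b=\dim B$.
\begin{itemize}
\item Apart from its last sentence, the theorem is symmetric in $A$ and $B$, and missing-digit sets have positive dimension. So we may assume that $b<1$ or $a>0$.
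\item If $A$ is a missing-digit set, we translate it by $-\min D/(p-1)$, which is a fixed point of $T_p$. So we may assume that $0\in D$.
\item It is enough to consider $t\in[1,p)$. Indeed, $x\mapsto p^nx$ maps the set in part (2) for $(t,u)$ into the one for $(tq^ep^{-n},q^eu)$, where $n,e\geq0$. This gives all $t>0$. For $t<0$ we apply the result to $-B$, and note that the union of two inessential extensions is an inessential extension.
\end{itemize}

Let $\cA_n=\{\lfloor p^nx\rfloor:x\in A\}$. If $A$ is a missing-digit set, let $\cA_n$ instead be the set of integers written with $n$ digits from $D$. In both cases the intervals $[\alpha p^{-n},(\alpha+1)p^{-n}]$, $\alpha\in\cA_n$, meet $A$ and cover it. By submultiplicativity, $\sharp\cA_n\geq p^{an}$. If $b<1$, fix an integer $\kappa$ with $q^{(1-b)\kappa}\geq8p$; if $b=1$, put $\kappa=0$. For $k>\kappa$ let
\[
\cB_k=\{q^\kappa\lfloor q^{k-\kappa}y\rfloor+\beta'\,:\,y\in B,\ \beta'\in\{0,\dots,q^\kappa-1\}\}.
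\]
Then $\sharp\cB_k\geq q^{bk+(1-b)\kappa}$. The $\kappa$ free digits will supply the surplus of dimension that is needed when $\delta=0$.

Given $k$, put $\nu_i=\lfloor ik\log_pq\rfloor$. A \emph{run of level $k$ with $j$ steps} is a sequence $(\alpha_i,\beta_i)_{i=1}^j$ with $\alpha_i\in\cA_{\nu_i-\nu_{i-1}}$ and $\beta_i\in\cB_k$. Its \emph{height} is $kj$. We associate with it
\[
X=\sum_{i=1}^j\alpha_ip^{-\nu_i},\qquad Y=\sum_{i=1}^j\beta_iq^{-ki},\qquad\Phi_t(u)=q^{kj}(u+tX-Y).
\]
Note that $X,Y\in[0,1)$. In each $\cA_n$ and $\cB_k$ we select a largest parity class, and we call a run \emph{regular} if it uses only these classes. We fix $k_0>\kappa$ so large that for $k\geq k_0$ we have $\nu_1\geq1$ and $q^k>p$, and the number of choices for each step of a regular run is at least
\begin{equation}\label{ecount}
\frac{q^{(a+b)k+(1-b)\kappa}}{4p}\geq q^k\max\Big\{2,\frac{q^{\delta k}}{4p}\Big\}.
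\end{equation}

Next we describe how runs produce digits. Fix $t\in[1,p)$ and $u\in\R$. For a \emph{time} $e\in\{0,1,2,\dots\}$ let
\[
n(e)=\lfloor\log_p(tq^e)\rfloor,\qquad t_e=tq^ep^{-n(e)}\in[1,p).
\]
Then $t_e=S^et$, where $S$ is conjugate by $\log_p$ to the rotation by the irrational number $\log_pq$. We denote its invariant probability measure by $\mu$; it is equivalent to Lebesgue measure. Let $\Lambda$ be the countable set of slopes whose forward orbit contains $1$. All the maps $S^e$ are continuous near each point outside $\Lambda$.

For $x=\sum_{i\geq1}d_ip^{-i}$ and $y=tx+u$, let $x_e\in[0,1]$ be the number with digits $d_{n(e)+1},d_{n(e)+2},\dots$, and define the \emph{offset}
\[
u_e=q^e\Big(u+t\sum_{i\leq n(e)}d_ip^{-i}\Big)\bmod1.
\]
Then $T_q^ey=t_ex_e+u_e\bmod 1$.

If $e'=e+kj$, then $n(e')-n(e)$ equals $\nu_j$ or $\nu_j+1$. To \emph{play} a run at time $e$ means to take for $d_{n(e)+1},\dots,d_{n(e')}$ the $\nu_j$ digits of $X$, followed by a zero in the second case. For any real representative $v$ of $u_e$ we then have $u_{e'}=\Phi_{t_e}(v)\bmod1$. The run is \emph{proper} if $|\Phi_{t_e}(v)|<p+1$ for some such $v$.

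\begin{lemma}\label{lshadow}
Suppose that a proper run of level $k$ is played at time $e$. Then for $1\leq i\leq j$, modulo one,
\[
T_p^{n(e)+\nu_{i-1}}x\in p^{-(\nu_i-\nu_{i-1})}[\alpha_i,\alpha_i+1],\qquad\big|T_q^{e+k(i-1)}y-\beta_iq^{-k}\big|\leq(2p+2)q^{-k}.
\]
In particular, for $0<\eta<1$, each step contains at most $C(1+|\log\eta|)$ iterates of $x$ at distance more than $\eta$ from $A$, and at most as many iterates of $y$ at distance more than $\eta$ from $B$. Here $C$ depends only on $p,q,\kappa$.
\end{lemma}

\begin{proof}
The first claim follows from the choice of the digits. The second follows on multiplying the identity
\[
t_ex_e+v=Y+q^{-kj}\big(t_{e'}x_{e'}+\Phi_{t_e}(v)\big)
\]
by $q^{k(i-1)}$. So at the start of the step the two points are within $p^{-(\nu_i-\nu_{i-1})}$ of $A$ and within $(2p+2+q^\kappa)q^{-k}$ of $B$, respectively. Each iteration multiplies these distances by at most $p$ and $q$.
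\end{proof}

For each $k\geq k_0$ fix a run of level $k$ in which the intervals belonging to the $\alpha_i$ cover $A$ and the $\beta_i$ exhaust $\cB_k$. We call it the \emph{signature} and denote its height by $s_k$ and its map by $\Psi_t$.

A \emph{stage of level $k$ with $j$ steps} is the signature followed by a regular run of level $k$ with $j$ steps. Starting at slope $t$, it sends $v\in\R$ to $\Phi_{S^{s_k}t}(\Psi_t(v))$. We call it proper at $v$ if both this number and $\Psi_t(v)$ lie in $(-p-1,p+1)$. Put
\[
M(k,j)=\max\big\{2,\big\lceil(q^{\delta k}/8p)^j\big\rceil\big\}.
\]

\begin{lemma}\label{lstage}
For each $k\geq k_0$ there are a compact interval $U_k\subset(-p-1,p+1)$ of length in $(0,1]$ and a set $H_k\subset[1,p)\setminus\Lambda$ with $\mu(H_k)>0$ such that the following holds. Let $t\in H_k$, and let $V\subset(-p-1,p+1)$ be a non-empty open interval of length at most one. Then for all sufficiently large $j$:
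\begin{itemize}
\item[$(*)$] for every $v\in U_k$ there are at least $M(k,j)$ stages of level $k$ with $j$ steps which start at slope $t$, are proper at $v$, send $v$ into $V$, and produce pairwise different digits.
\end{itemize}
For fixed $V$ and $j$, property $(*)$ is an open condition on $t\notin\Lambda$.
\end{lemma}

\begin{proof}
Let $r=q^{-k}$, and let $W_i$ consist of the points $(\alpha_ip^{-\nu_i}q^{ki},\beta_i)$ given by the possible $i$th steps of regular runs. Then $\sum_{i\leq j}r^i\pi_tw_i=Y-tX$. The sets $W_i$ are uniformly bounded, and \eqref{eW1} follows from \eqref{ecount}. Distinct values of $\alpha_i$, or of $\beta_i$, differ by at least two, while all later digits together make up less than one unit in that place. As $p^{-\nu_i}q^{ki}\geq1$, this gives \eqref{eW2} with $c=1$.

Thus Proposition \ref{pllt} applies at the slope $t'=S^{s_k}t$ for almost every $t$. The set $\{f_{t'}>0\}$ is a non-empty open subset of $[-p,1]$. Its preimage under $\Psi_t$ lies in $(-p-1,p+1)$ and contains a compact interval with rational endpoints and length in $(0,1]$. One such interval $U_k$ serves for a set $H_k$ of positive measure.

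Let $t\in H_k$, and choose a continuous $0\leq\varphi\leq1$, supported in $V$, with $\int\varphi>0$. The function $f_{t'}$ is bounded below on the compact set $\Psi_t(U_k)$. By Proposition \ref{pllt} and \eqref{ecount} there is $c_0>0$ such that, for all large $j$ and all $v\in U_k$, at least
\[
c_0\,q^{-kj}\prod_{i=1}^j\sharp W_i\geq c_0\max\{2,q^{\delta k}/4p\}^j\geq M(k,j)
\]
regular runs send $\Psi_t(v)$ into $V$. Two different runs with the same $X$ send it to points at distance at least one. So these runs produce different digits.

The last assertion follows from the compactness of $U_k$, since the conditions on each stage are open in $(t,v)$.
\end{proof}

We now link the stages of different levels. Choose $m_0$ so that $q^{-m_0}$ is at most the length of $U_{k_0}$.

\begin{lemma}\label{lladder}
There are integers $0=e_{k_0}<e_{k_0+1}<\cdots$ with $e_{k_0+1}\geq m_0$, and sets $H_{k_0}=Z_{k_0}\supset Z_{k_0+1}\supset\cdots$ of positive measure, such that for every $k\geq k_0$
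\begin{enumerate}
\item $S^{e_k}Z_k\subset H_k$,
\item $e_{k+1}-e_k=s_k+kj$ for some $j$, and for $t\in Z_{k+1}$ property $(*)$ holds at the slope $S^{e_k}t$ with this $j$ and $V=\operatorname{int}U_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $e_k$ and $Z_k$ have been chosen. As $S^k$ is ergodic, for almost every $t\in Z_k$ there are arbitrarily large $j$ with $S^{e_k+s_k+kj}t\in H_{k+1}$. By Lemma \ref{lstage}, property $(*)$ holds for all large $j$. Hence a single $j\geq m_0$ meets both requirements on a subset $Z_{k+1}\subset Z_k$ of positive measure.
\end{proof}

For $k>k_0$, a \emph{block of order $k$ with parameter $J$} consists of stages of levels $k_0,\dots,k-1$, the stage of level $l$ having height $e_{l+1}-e_l$, followed by a stage of level $k$ with $J$ steps. We require all runs after the first stage to be proper. Let $\Omega_k(J)$ be the interior of the set of slopes from which, for \emph{every} initial offset, there are at least $M(k,J)$ such blocks with different digits. We claim that
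\begin{equation}\label{eavail}
\text{each }t\in Z_k\text{ belongs to }\Omega_k(J)\text{ for all sufficiently large }J.
\end{equation}
Indeed, any offset differs from some $v\in U_{k_0}$ by an element of $q^{-m_0}\Z$. We play the first stage as if the offset were $v$. Since $e_{k_0+1}\geq m_0$, the difference has disappeared modulo one by the end of this stage. Lemma \ref{lladder} then leads us through $U_{k_0+1},\dots,U_k$, and Lemma \ref{lstage} with $V=(0,1)$ provides the last stage. Each of these finitely many conditions is open in $t$, which proves \eqref{eavail}.

We choose integers $P_k$ and $J_k$ inductively for $k>k_0$. First, by ergodicity, take $P_k$ with $\mu(\bigcup_{i=0}^{P_k}S^{-i}Z_k)>1-1/k$. Then, using \eqref{eavail} and Fatou's lemma, take $J_k$ so large that, with
\[
\Omega_k=\Omega_k(J_k),\qquad G_k=\bigcup_{i=0}^{P_k}S^{-i}\Omega_k,\qquad h_k=e_k+s_k+kJ_k,
\]
we have
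\begin{equation}\label{eparam}
\mu(G_k)>1-\frac1k,\qquad h_k\geq k(P_k+e_k+s_k),\qquad h_k\geq k(P_{k-1}+h_{k-1}).
\end{equation}
The last condition is omitted for $k=k_0+1$. We may assume that $1\notin\Omega_k$, so that $G_k$ is open in the circle of slopes.

Given $t\in[1,p)$, we decide as follows when to play blocks. For $k>k_0$ call $[kh_k,(k+1)h_{k+1})$ the $k$th \emph{epoch}; its length is at least $h_{k+1}$. Within this epoch we treat the orders $l=k,k-1,\dots,k_0+1$ in turn. For each order we scan the times $e$ from left to right. We \emph{reserve} the interval $[e,e+h_l)$, with order $l$, whenever $S^et\in\Omega_l$ and this interval lies in the epoch and is disjoint from those already reserved.

\begin{lemma}\label{lschedule}
For each $l>k_0$ there is a constant $C_l$, independent of $t$, such that among any $N$ consecutive times at most $4N/l+C_l$ lie in no reserved interval of order at least $l$.
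\end{lemma}

\begin{proof}
Since $G_l$ is open and $S$ is uniquely ergodic, \eqref{eparam} shows that at most $N/l+O_l(1)$ of the times satisfy $S^et\notin G_l$, uniformly in $t$.

Let $e\geq lh_l$ lie in no reserved interval of order at least $l$, and suppose that $S^et\in G_l$. Then $S^{e+i}t\in\Omega_l$ for some $0\leq i\leq P_l$. The interval $[e+i,e+i+h_l)$ was either reserved or rejected in the scan for order $l$. As $e$ itself is not covered, in both cases one of the following occurs:
\begin{itemize}
\item a reserved interval of order $l$ begins in $(e,e+P_l]$;
\item a reserved interval of order greater than $l$ begins in $(e,e+P_l+h_l]$;
\item an epoch begins in $(e,e+P_l+h_l]$.
\end{itemize}
The starting points of the first kind are $h_l$-separated. Those of the second kind are $h_{l+1}$-separated, and so are those of the third. Hence the number of such $e$ is at most
\[
\frac{P_l}{h_l}N+\frac{2(P_l+h_l)}{h_{l+1}}N+O_l(1)\leq\frac{3N}{l}+O_l(1).\qedhere
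\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Fix $t\in[1,p)$ and $u\in\R$. We choose the digits of $x$ in order. Outside the reserved intervals all digits are zero. At the start of a reserved interval of order $k$ the slope lies in $\Omega_k$. So, whatever the earlier digits are, we can list exactly $M(k,J_k)$ blocks with different digits, and we play any one of them. Let $F_{t,u}$ be the set of all numbers obtained in this way.

Let $A'$ be the closure of the union of $A$ with the $T_p$-orbits of all $x\in F_{t,u}$, taken over all $t$ and $u$. Define $B'$ in the same way from $B$ and the $T_q$-orbits of the numbers $y=tx+u$. These sets are invariant, and $F_{t,u}\subset E_{t,u}(A',B')$. If $A$ is a missing-digit set, then all digits of $x$ belong to $D$, and so $A'=A$.

We first show that the extensions are inessential. Fix $0<\eta<1$ and $l>k_0$. In a block of order at least $l$, all times except the first $e_l$ belong to proper runs of level at least $l$. By Lemma \ref{lschedule} and \eqref{eparam}, all but $5N/l+O_l(1)$ of any $N$ consecutive times therefore belong to such runs. These times meet at most $N/l+2$ steps of level at least $l$. By Lemma \ref{lshadow}, among any $N$ consecutive iterates of $y$ at most
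\begin{equation}\label{euniform}
\frac{C(1+|\log\eta|)}{l}\,N+C_{l,\eta}
\end{equation}
are at distance more than $\eta$ from $B$. The constants do not depend on $t$, $u$ or $x$, and $C$ does not depend on $l$ or $\eta$.

The same bound, with other constants, holds for the iterates of $x$ and the set $A$. Indeed, $N$ consecutive digits correspond to $O(N)$ consecutive times, each time accounts for at most $\log_pq+1$ digits, and each run has at most one appended zero.

The number of $i<N$ with $\operatorname{dist}(T_q^iz,B)>\eta$ is a lower semicontinuous function of $z$. Hence it is bounded by \eqref{euniform} for every $z\in B'$. Integrate this bound against an invariant probability measure on $B'$, and let $N\to\infty$ and then $l\to\infty$. We see that the set $\{z:\operatorname{dist}(z,B)>\eta\}$ has measure zero. As $\eta$ is arbitrary, $B'$ is an inessential extension of $B$. The same argument applies to $A'$. Proposition \ref{psw} now gives $\dim_HE_{t,u}(A',B')\leq\delta$.

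By Lemma \ref{lschedule} there are reserved intervals of arbitrarily large order. A block of order $k$ contains the signature of level $k$ as a proper run. So Lemma \ref{lshadow} shows that $A\subset\omega_p(x)$ and $B\subset\omega_q(tx+u)$ for every $x\in F_{t,u}$. Moreover, $M(k,J_k)\geq2$ and a number has at most two expansions, so $F_{t,u}$ has the cardinality of the continuum.

It remains to prove that $\dim_HF_{t,u}\geq\delta$, and we may assume that $\delta>0$. Choose the blocks uniformly at random from their lists. This defines a probability measure on $F_{t,u}$. It gives each interval of length $p^{-n(e)}$ mass at most $3/\Pi(e)$, where $\Pi(e)$ is the product of the numbers $M(k,J_k)$ over the reserved intervals completed by time $e$.

If $e$ lies in the $k$th epoch, then a reserved interval containing $e$ has length at most $h_k\leq e/k$. So the completed intervals of order at least $l$ have total length at least $(1-4/l-o(1))e$. For large $l$, by \eqref{eparam}, each such interval of length $h$ contributes at least
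\[
\Big(1-\frac1l\Big)\Big(\delta\log q-\frac{\log8p}{l}\Big)h
\]
to $\log\Pi(e)$. Letting $l\to\infty$ we obtain
\[
\liminf_{e\to\infty}\frac{\log\Pi(e)}{e}\geq\delta\log q.
\]
Since $p^{n(e)}$ is comparable to $q^e$, the mass distribution principle gives $\dim_HF_{t,u}\geq\delta$. This proves both parts of the theorem.
\end{proof}

\end{document}
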